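\documentclass[leqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\osc}{osc}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Sharp regularity for nonconvex nonlocal HJ equations]{A sharp regularity theory for nonconvex Hamilton--Jacobi equations with arbitrary L\'evy diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which L\'evy diffusions prevent kinks in viscous Hamilton--Jacobi equations in $\R^d$ with nonconvex Hamiltonians. Lipschitz solutions are classical for all $C^{1,1}$ Hamiltonians and data if and only if every one-dimensional projection of the L\'evy process has unbounded variation. Nothing is assumed about densities, symmetry, scaling, or the order of the operator. If the real part of the symbol is comparable to $|\xi|\ell(|\xi|)$, with $\ell$ nonincreasing and slowly varying, the same condition characterizes the propagation of $C^\infty$ regularity. We also prove optimal $C^{1+\beta}$ Schauder estimates for large data under the sole critical bound $\|Dp_t\|_{L^1}\le c_0/t$ on the heat kernel, which answers a question of Jakobsen, Lien, and Rutkowski. The main tools are a Bernstein estimate that needs no convexity and the martingale structure of the gradient along stochastic characteristics.
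\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the regularity of solutions of
\begin{equation}\tag{vHJ}\label{eq:hj}
\left\{\begin{aligned}
\partial_tu-\mL u-H(t,x,Du)&=0 &&\text{in }(0,T]\times\R^d,\\
u(0,\cdot)&=u_0 &&\text{in }\R^d,
\end{aligned}\right.
\end{equation}
where $H$ need not be convex or coercive, and $\mL$ is an arbitrary L\'evy operator:
\begin{equation}\label{eq:L}
\mL\varphi(x)=\Div(AD\varphi(x))+\int_{\R^d}\big[\varphi(x+z)-\varphi(x)-\mathbf 1_{|z|<1}z\cdot D\varphi(x)\big]\,d\mu(z).
\end{equation}
Here $A\geq0$ is a symmetric matrix and $\int(1\wedge|z|^2)\,d\mu<\infty$. Let $L_t$ be the L\'evy process generated by $\mL$, and $p_t$ its law.

Jakobsen, Lien, and Rutkowski \cite{JLR} developed a Schauder theory for \eqref{eq:hj} when $\|Dp_t\|_{L^1}\le c_0t^{-1/\alpha}$ with $\alpha>1$. For $\alpha=1$ they needed small data, and they left the case of large data open. Behind this lies a more basic question: exactly how much diffusion is needed to keep solutions classical? We show that the answer is given by the linear subspace
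\begin{equation}\label{eq:F}
F:=\Big\{e\in\R^d:\ Ae=0\ \text{ and }\int_{|z|<1}|e\cdot z|\,d\mu(z)<\infty\Big\}.
\end{equation}
It consists of those $e$ for which $e\cdot L_t$ has paths of bounded variation \cite[Theorem 21.9]{Sato}.

\medskip\noindent\textbf{Main results.} We work with solutions that are Lipschitz in $x$. They exist on any time interval if, for instance, $|D_xH|\le C(1+|p|)$.

\medskip\noindent\textit{Classical solutions (Theorem \ref{thm:classical}).} If $F=\{0\}$, then solutions are classical for all $C^{1,1}$ Hamiltonians and initial data. If $F\ne\{0\}$, then kinks form from smooth data, already for $H=|p|^2$. More precisely, $\eta\cdot Du$ is continuous for all data exactly when $\eta\perp F$. The proof rests on the estimate
\begin{equation}\label{eq:key}
\sup_{t,x}\int_{|z|<1}\big|u(t,x+z)-u(t,x)-z\cdot Du(t,x)\big|\,d\mu(z)\le C,
\end{equation}
which holds for \emph{every} L\'evy measure. The Taylor remainder in \eqref{eq:key} solves the linearized equation up to an error of size $|z|^2+|Du(x+z)-Du(x)|^2$. After integration in $\mu$, the second term is precisely what the jumps dissipate from $|Du|^2$. If $Du$ has two limits $p$ and $q$ at a point, then \eqref{eq:key} forces $\int_{|z|<1}|(p-q)\cdot z|\,d\mu<\infty$, and this is how $F$ appears.

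\medskip\noindent\textit{Smooth solutions (Theorem \ref{thm:smooth}).} Suppose that the real part of the symbol of $-\mL$ is comparable to $|\xi|\ell(|\xi|)$, with $\ell$ nonincreasing and slowly varying. Then smooth data give $C^\infty$ solutions for every smooth $H$ if and only if $\int^\infty\ell(R)\,dR/R=\infty$. The L\'evy measure may be singular, atomic, or one-sided.

\medskip\noindent\textit{Critical Schauder regularity for large data (Theorem \ref{thm:critical}).} Suppose only that $\|Dp_t\|_{L^1}\le c_0/t$, and let $H$ be $\beta$-H\"older in $x$ and $C^{1,1}$ in $p$. Then every bounded Lipschitz datum gives a solution which exists as long as its gradient stays bounded, and $[Du(t)]_\beta=O(t^{-\beta})$ as $t\to0$. No upper bound on the order of $\mL$ is needed. The point is that the drift along a characteristic is a function of a bounded martingale. It is therefore almost constant on most time scales, however large it is.

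\medskip\noindent\textbf{Background.} With convex $H$, \eqref{eq:hj} describes the control of a drift in the presence of L\'evy noise. Nonconvex $H$ arise in zero-sum games. The subcritical theory goes back to Imbert \cite{Im} for fractional Laplacians and was extended to general operators in \cite{EJ,JLR}. For Lipschitz and H\"older bounds with superlinear Hamiltonians see \cite{BLT,CLLT}, and for linear supercritical Schauder estimates see \cite{CMP,LZ}.

Two lines of work are closest to ours. Silvestre \cite{Si} proved $C^{1,\gamma}$ regularity for $\mL=-(-\Delta)^{1/2}$ and nonconvex $H$; see also \cite{BC}, and \cite{IK} for mild solutions. His proof goes through a H\"older estimate for linear equations with bounded drift. That estimate was extended to irregular kernels in \cite{SS}, under an upper bound on the order and a lower bound on a set of positive Lebesgue measure. In its range, this approach allows $H$ to be merely Lipschitz in $p$, which is less than we assume.

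The second line concerns the fractal Burgers equation \cite{ADV,KNS,CV}. Dabkowski, Kiselev, Silvestre, and Vicol \cite{DKSV} treated $d=1$ and smooth monotone kernels $m(|z|)/|z|$. They showed that $\int_0^1m=\infty$ is the threshold for global regularity, and for such kernels this is the condition $F=\{0\}$. Theorems \ref{thm:classical} and \ref{thm:smooth} give the threshold in every dimension, for nonconvex Hamiltonians, and without a kernel.

Some of our tools have clear precedents. The dissipation bound along characteristics is the nonlocal form of the estimate in Evans' adjoint method \cite{Ev}. Bounds like \eqref{eq:key} are central in the Evans--Krylov theorem of Caffarelli and Silvestre \cite{CS}, where they come from concavity. Other nonlocal Bernstein estimates are in \cite{CDV,RTW}. For uniformly convex $H$, \eqref{eq:key} follows from semiconvexity, and a related link between unbounded variation and differentiability is known as smooth fit in optimal stopping \cite{LM}. Lemma \ref{lem:occ} uses the one-step approximation of Fournier and Printems \cite{FP} and Debussche and Fournier \cite{DF}.

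Section \ref{sec:char} sets up the approximations and the characteristics. The three main theorems are proved in Sections \ref{sec:classical}--\ref{sec:critical}. Section \ref{sec:ext} treats nonsmooth Hamiltonians and discusses sharpness. Two auxiliary lemmas are proved in Appendix \ref{sec:app}.

\medskip\noindent\textbf{Notation.} We write $B_r=\{|z|<r\}$, $\delta_z\varphi=\varphi(\cdot+z)-\varphi$, $\partial_\eta=\eta\cdot D$, and $[\,\cdot\,]_\beta$ for the H\"older seminorm in $x$. The semigroup is $P_t\varphi=\E\varphi(\cdot+L_t)$. The real part of the symbol is
\[
\psi(\xi)=\xi\cdot A\xi+\int(1-\cos(\xi\cdot z))\,d\mu(z).
\]
We fix a smooth probability density $\chi$ supported in $B_1$, and set $\chi_\rho=\rho^{-d}\chi(\cdot/\rho)$ and $Q_\rho f=\rho\,D(\chi_\rho*f)$.

\section{Regularized solutions and their characteristics}\label{sec:char}

The Hamiltonian is always continuous. We use the following assumptions, each required for all $R>0$.

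\smallskip
\begin{itemize}
\item[$\mathbf{(H)}$] $H(t,\cdot,\cdot)$ is bounded in $W^{2,\infty}(\R^d\times B_R)$, uniformly in $t$.
\item[$\mathbf{(H_\infty)}$] $H$ is smooth, and $H$ and all its derivatives are bounded on $[0,T]\times\R^d\times B_R$.
\item[$\mathbf{(H_\beta)}$] $H(t,x,\cdot)$ is bounded in $W^{2,\infty}(B_R)$, uniformly in $(t,x)$, and $[H(t,\cdot,p)]_\beta$ is bounded for $t\in[0,T]$ and $p\in B_R$. Here $\beta\in(0,1)$.
\end{itemize}

\begin{definition}
A \emph{Lipschitz solution} of \eqref{eq:hj} is a bounded continuous viscosity solution on $[0,T]\times\R^d$ with $\sup_t\|Du(t)\|_\infty<\infty$.
\end{definition}

Cutting off $H$ for large $|p|$ does not affect a given Lipschitz solution. We therefore take the bounds above to be global in $p$. We use two standard facts on viscosity solutions \cite{JK,BI}. They are stable under locally uniform limits. Bounded solutions obey the comparison principle when $H(t,x,0)$ is bounded and $H$ is uniformly continuous in $(x,p)$, uniformly in $t$. In particular, Lipschitz solutions are unique.

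For $\eps\in(0,1)$, mollify $H$ and $u_0$ at scale $\eps$ and replace $\mL$ by $\mL+\frac{\eps^2}2\Delta$. The new problem is subcritical with a smooth, globally Lipschitz Hamiltonian. By the usual Duhamel iteration \cite{EJ,JLR}, it has a solution on $[0,T]$ with bounded derivatives of all orders. We call these the \emph{regularized solutions}. We estimate them uniformly in $\eps$, and drop $\eps$ from the notation. A bound on $\|Dp_t\|_{L^1}$ survives the regularization, and
\begin{equation}\label{eq:mom}
\E(1\wedge|L_s|^2)\le Cs .
\end{equation}
By \eqref{eq:mom} and Duhamel's formula, regularized solutions with uniformly bounded gradients are equicontinuous in $(t,x)$. They then converge locally uniformly to the Lipschitz solution.

Let $\sigma_1,\dots,\sigma_d$ be the columns of $\sqrt{2A}$, and let $\sigma_{d+k}=\eps e_k$. The Gaussian part of $L_s$ is then $\sum_k\sigma_kW^k_s$, with independent Brownian motions $W^k$. For a regularized solution $u$, put $b=D_pH(t,x,Du)$ and
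\[
\mA f=\partial_tf-\mL f-b\cdot Df,\qquad \Gamma(f)=\sum_k|\partial_{\sigma_k}f|^2+\int|\delta_zf|^2\,d\mu(z).
\]
The \emph{characteristic} from $(t,x)$ and the associated Green operator are
\[
X_s=x+L_s+\int_0^sb(t-r,X_r)\,dr,\qquad Gg(t,x)=\E\int_0^tg(t-s,X_s)\,ds.
\]

\begin{lem}\label{lem:ito}
Let $f$ be smooth with bounded derivatives. Then
\[
f(t-s,X_s)+\int_0^s\mA f(t-r,X_r)\,dr
\]
is a martingale with predictable quadratic variation $\int_0^s\Gamma(f)(t-r,X_r)\,dr$. Moreover,
\begin{equation}\label{eq:green}
|f|\le\|f(0)\|_\infty+G|\mA f|,\qquad G\Gamma(f)\le\|f(0)\|_\infty^2+2\|f\|_\infty\,G|\mA f|.
\end{equation}
\end{lem}
\begin{proof}
The first claim is It\^o's formula. It gives $f(t,x)=\E f(0,X_t)+G\mA f(t,x)$. Apply this to $f$ and to $f^2$, and use $\mA f^2=2f\mA f-\Gamma(f)$.
\end{proof}

\begin{rem}\label{rem:lip}
Differentiating the equation gives $\mA Du=D_xH$. Under $\mathbf{(H)}$, the regularized solutions of the cut-off problem thus have uniformly bounded gradients. If $|D_xH|\le C(1+|p|)$, Gr\"onwall's inequality gives a bound independent of the cut-off. In that case a Lipschitz solution exists on $[0,T]$ for every bounded Lipschitz $u_0$.
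\end{rem}

\section{Classical solutions for arbitrary L\'evy operators}\label{sec:classical}

\begin{thm}[Classical solutions]\label{thm:classical}
Let $\mL$ be any operator of the form \eqref{eq:L}. In (i) and (ii), assume $\mathbf{(H)}$ and $u_0\in W^{2,\infty}(\R^d)$, and let $u$ be a Lipschitz solution of \eqref{eq:hj}.

\smallskip\noindent(i) If $\eta\perp F$, then $\partial_\eta u$ exists and is uniformly continuous on $[0,T]\times\R^d$.

\smallskip\noindent(ii) If $F=\{0\}$, then $u$ is a classical solution. That is, $\partial_tu$, $Du$, and $\partial_{\sigma_k}\partial_{\sigma_l}u$ for $k,l\le d$ are bounded and continuous on $(0,T]\times\R^d$, the integral in $\mL u$ converges absolutely and uniformly, and \eqref{eq:hj} holds at every point.

\smallskip\noindent(iii) If $\eta\not\perp F$ and $T>0$, there is a smooth periodic $u_0$ such that the Lipschitz solution with $H=|p|^2$ has no continuous derivative $\partial_\eta u$ on $(0,T]\times\R^d$.
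\end{thm}

\begin{rem}\label{rem:symbol}
Since $\int_0^\infty(1-\cos Rs)R^{-2}dR=\frac\pi2|s|$, we have
\[
F=\{0\}\quad\iff\quad\int_1^\infty\psi(Re)\,R^{-2}\,dR=\infty\ \text{ for every }e\neq0.
\]
This allows operators whose heat kernel has no density; see Example \ref{ex:sharp}.
\end{rem}

The proof uses two lemmas. The first is the Bernstein estimate for
\[
w_z:=\delta_zu-z\cdot Du .
\]

\begin{lem}\label{lem:bern}
Assume $\mathbf{(H)}$ and $u_0\in W^{2,\infty}$. For $z\in B_1$ and $k,l\le2d$, the regularized solutions satisfy
\begin{gather}
|w_z|+G|\mA w_z|\le C\big(|z|^2+G|\delta_zDu|^2\big),\label{eq:b1}\\
G\Gamma(w_z)\le C|z|\big(|z|^2+G|\delta_zDu|^2\big),\label{eq:b2}\\
G\Gamma(Du)+\int_{B_1}\big(|w_z|+G|\mA w_z|\big)\,d\mu(z)+|\partial_{\sigma_k}\partial_{\sigma_l}u|+|\partial_tu|\le C.\label{eq:b3}
\end{gather}
\end{lem}
\begin{proof}
Both $Du$ and $\mA Du=D_xH$ are bounded, so $G\Gamma(Du)\le C$ by \eqref{eq:green}. Since $\mL$ commutes with translations,
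\[
\mA w_z=H(t,x+z,Du+\delta_zDu)-H-D_xH\cdot z-D_pH\cdot\delta_zDu,
\]
where the last three terms are evaluated at $(t,x,Du)$. Taylor's formula gives
\[
|\mA w_z|\le C(|z|^2+|\delta_zDu|^2).
\]
Also $|w_z(0)|\le C|z|^2$ and $|w_z|\le C|z|$. Now \eqref{eq:b1} and \eqref{eq:b2} follow from \eqref{eq:green}. Integrating \eqref{eq:b1} in $\mu$ and using $G\Gamma(Du)\le C$ bounds the integral in \eqref{eq:b3}.

Differentiating the equation twice gives
\begin{equation}\label{eq:theta}
|\mA\,\partial_{\sigma_k}\partial_{\sigma_l}u|\le C\big(1+|\partial_{\sigma_k}Du|^2+|\partial_{\sigma_l}Du|^2\big)\le C(1+\Gamma(Du)).
\end{equation}
So $\partial_{\sigma_k}\partial_{\sigma_l}u$ is bounded by \eqref{eq:green}. Hence $\mL u$ is bounded, and so is $\partial_tu$.
\end{proof}

The second lemma writes a direction as a combination of jumps with small coefficients.

\begin{lem}\label{lem:zonoid}
Let $\eta\perp F$ and $\kappa>0$. There are $r\in(0,1)$, a Borel function $\phi$ with $|\phi|\le\kappa\mathbf 1_{B_1\setminus B_r}$, and $\zeta\in\operatorname{Range}A$, such that $\eta=\int\phi(z)z\,d\mu(z)+\zeta$.
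\end{lem}
\begin{proof}
The vectors of this form make up a symmetric convex set $\mathcal C$. Its support function is infinite outside $F$, and it is nonnegative on $F$, where $2\eta\cdot e=0$. Hence $2\eta\in\overline{\mathcal C}$. Since $0$ lies in the relative interior of $\mathcal C$, we get $\eta\in\mathcal C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classical}]
$(i)$ Let $u$ be a regularized solution. With $\phi$ and $\zeta$ from Lemma \ref{lem:zonoid},
\begin{equation}\label{eq:split}
\partial_\eta u=q+\bar q+\partial_\zeta u,\qquad q=-\int\phi\,w_z\,d\mu(z),\qquad\bar q=\int\phi\,\delta_zu\,d\mu(z).
\end{equation}
By \eqref{eq:b3}, $|q|\le C\kappa$, the function $\bar q$ is $C_\kappa$-Lipschitz in $(t,x)$, and $|\partial_\zeta u-h^{-1}\delta_{h\zeta}u|\le C_\kappa h$. So $\partial_\eta u$ lies within $C\kappa+C_\kappa h$ of a function whose Lipschitz constant depends only on $\kappa$ and $h$. Choosing first $\kappa$ and then $h$ small, we see that the functions $\partial_\eta u$ are uniformly equicontinuous. Now let $\eps\to0$.

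\smallskip\noindent$(ii)$ By the proof of $(i)$, the regularized gradients have a common modulus of continuity $\omega$ in $(t,x)$. We show that the two parts of $\mL u$ also converge.

\smallskip\noindent\textbf{Step 1: The jump part.} Put $\Gamma_\rho(f)=\int_{B_\rho}|\delta_zf|^2d\mu$ and $\Sigma(\rho)=\int_{B_\rho}|z|^2d\mu$. We claim that
\begin{equation}\label{eq:tail}
\lim_{\rho\to0}\ \sup_\eps\|G\Gamma_\rho(Du)\|_\infty=0.
\end{equation}
Use \eqref{eq:split} with $\eta=e_i$. By \eqref{eq:b3}, $|q|+G|\mA q|\le C\kappa$, so $G\Gamma(q)\le C\kappa^2$ by \eqref{eq:green}. Next, $\Gamma_\rho(\bar q)\le C_\kappa\Sigma(\rho)$. Finally, $\delta_z\partial_\zeta u=\partial_\zeta w_z+z\cdot\partial_\zeta Du$ and $|\partial_\zeta f|^2\le C_\kappa\Gamma(f)$. Therefore \eqref{eq:b2} and \eqref{eq:b3} give
\[
G\Gamma_\rho(\partial_\zeta u)\le C_\kappa\int_{B_\rho}G\Gamma(w_z)\,d\mu(z)+C_\kappa\Sigma(\rho)\,G\Gamma(Du)\le C_\kappa\big(\rho+\Sigma(\rho)\big).
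\]
The upper limit in \eqref{eq:tail} is thus at most $C\kappa^2$ for every $\kappa$, which proves the claim.

By \eqref{eq:b1}, $\int_{B_\rho}|w_z|\,d\mu\to0$ as $\rho\to0$, uniformly in $(\eps,t,x)$. The same holds for the limit solution by Fatou's lemma. Hence the integral term of $\mL u$ converges locally uniformly as $\eps\to0$.

\smallskip\noindent\textbf{Step 2: The Gaussian part.} Let $k,l\le d$, $v=\partial_{\sigma_l}u$, $\theta=\partial_{\sigma_k}v$, and $\tau\le t$. Below, $o(\cdot)$ refers to $\tau\to0$ and is uniform in $(\eps,t,x)$. The martingale
\[
M_s=Du(t-s,X_s)-Du(t,x)+\int_0^sD_xH\,dr
\]
satisfies $\E\int_0^\tau\Gamma(Du)\,ds=\E|M_\tau|^2=o(1)$, by \eqref{eq:mom} and the continuity of $Du$. By \eqref{eq:theta} and Lemma \ref{lem:ito}, $\theta(t,x)=\E\theta(t-s,X_s)+o(1)$ for $s\le\tau$. We average in $s$ and use the It\^o isometry:
\[
\theta(t,x)=\tau^{-1}\E[W^k_\tau\,\sigma_l\cdot M_\tau]+o(1)=\tau^{-1}\E[W_\tau^k\,v(t-\tau,X_\tau)]+o(1).
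\]
Since $v=h^{-1}\delta_{h\sigma_l}u+O(h)$, we have
\[
|v(t,y)-v(t,y')|\le Ch+|y-y'|h^{-1}\omega(Ch).
\]
Take $h=\lambda\sqrt\tau$ with $\lambda$ arbitrarily small. This shows that the left side is $o(\sqrt\tau)$ when $|y-y'|\le C\tau$. As $|X_\tau-x-L_\tau|\le C\tau$, we obtain
\[
\theta(t,x)=\tau^{-1}\E[W_\tau^k\,v(t-\tau,x+L_\tau)]+o(1).
\]
The first term has modulus of continuity $C\tau^{-1/2}\omega$. So the functions $\theta$ are equicontinuous on $[t_0,T]\times\R^d$ for each $t_0>0$, and they converge locally uniformly.

The term $\eps^2\Delta u$ tends to zero in distributions. In the limit, $\partial_tu=\mL u+H(t,x,Du)$ holds in distributions with a bounded continuous right-hand side. This proves $(ii)$.

\smallskip\noindent$(iii)$ Take a unit vector $e\in F$ with $e\cdot\eta\ne0$, and let $u_0=K\cos(e\cdot x)$. By comparison, $u=Kv(t,e\cdot x)$, where $v(t,\cdot)$ is $2\pi$-periodic and $|v|,|v_y|\le1$. Suppose that $v_y$ is continuous for $t>0$. Since $e\in F$, the function
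\[
f=\int\big[v(t,y+e\cdot z)-v(t,y)-\mathbf 1_{|z|<1}(e\cdot z)v_y(t,y)\big]\,d\mu(z)
\]
is continuous, has mean zero in $y$, and satisfies $|f|\le C_e$ with $C_e\geq1$ independent of $K$. The equation reads $v_t=f+Kv_y^2$. Its right-hand side is continuous, so it holds classically.

At a minimum point $v_y=0$, hence $\min_yv(t,y)\le-1+C_et$. The mean $\bar v$ satisfies $\bar v(0)=0$ and $\bar v'=K\,\overline{v_y^2}\ge0$. For $t\le t_0:=T\wedge(2C_e)^{-1}$, the oscillation of $v(t,\cdot)$ is therefore at least $\frac12$, which gives $\overline{v_y^2}\ge(2\pi)^{-2}$. Thus $1\ge\bar v(t_0)\ge Kt_0(2\pi)^{-2}$. This is false for large $K$.
\end{proof}

\section{Smooth solutions down to the threshold}\label{sec:smooth}

We now ask that the variation be spread evenly over scales and directions.

\smallskip
\begin{itemize}
\item[$\mathbf{(L_\ell)}$] $\mL=\mL_1+\mL_2$, where $\mL_2$ is any L\'evy operator and $\mL_1$ has $\psi_1(\xi)\asymp|\xi|\ell(|\xi|)$ for large $|\xi|$. The function $\ell>0$ is nonincreasing and slowly varying at infinity.
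\end{itemize}

\begin{thm}[Smooth solutions]\label{thm:smooth}
Assume $\mathbf{(L_\ell)}$, $\mathbf{(H_\infty)}$, $u_0\in C_b^\infty(\R^d)$, and
\begin{equation}\label{eq:osgood}
\int_1^\infty\ell(R)\,\frac{dR}R=\infty.
\end{equation}
Then every Lipschitz solution of \eqref{eq:hj} belongs to $C_b^\infty([0,T]\times\R^d)$. If $\mL_2=0$ and \eqref{eq:osgood} fails, then kinks form for $H=|p|^2$ and some smooth $u_0$.
\end{thm}

\begin{example}
Let $a\ge0$, and let $\mu$ put mass $k^{-a}2^k$ at each point $2^{-k}e_i$, for $k\ge1$ and $i\le d$. This measure is atomic and one-sided, and $\psi(\xi)\asymp|\xi|(\log|\xi|)^{-a}$. Smoothness is propagated for all smooth $H$ if and only if $a\le1$.
\end{example}

We first prove a H\"older estimate for $Du$, and then bootstrap.

\begin{lem}\label{lem:holder}
Assume $\mathbf{(L_\ell)}$, \eqref{eq:osgood}, $\mathbf{(H)}$, and $u_0\in W^{2,\infty}$. Then the regularized solutions satisfy $\sup_t[Du(t)]_{1/8}\le C$.
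\end{lem}

\begin{lem}\label{lem:boot}
Let $\alpha\in(0,1]$ and $\gamma\in(0,1)$ satisfy $\alpha(1+\gamma/2)>1$. Assume $\mathbf{(H_\infty)}$, $u_0\in C_b^\infty$, and $\|Dp_t\|_{L^1}\le c_0t^{-1/\alpha}$ for $t\le1$. If the regularized solutions satisfy $\sup_t[Du(t)]_\gamma\le C$, then each of their derivatives is bounded uniformly in $\eps$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
We use \cite[Theorem 1.3]{SSW}. It states that $\|Dp_t\|_{L^1}\le cf^{-1}(1/t)$ for small $t$, provided that $\psi\asymp f(|\xi|)$ at infinity, $\psi/\log|\xi|\to\infty$, and $f$ is strictly increasing and differentiable with $f^{-1}$ doubling. Apply it to $\mL_1$, with a smooth increasing $f(R)\asymp R\ell(R)$. We get $\|Dp_t\|_{L^1}\le c_\alpha t^{-1/\alpha}$ for $t\le1$ and every $\alpha<1$. By convolution, the same holds for $\mL$.

Lemmas \ref{lem:holder} and \ref{lem:boot}, with $\gamma=1/8$ and $\alpha=0.99$, now give the first claim. The second follows from Remark \ref{rem:symbol} and Theorem \ref{thm:classical}~(iii).
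\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:holder}]
Let $\nu\le\mu$ be the L\'evy measure of $\mL_1$, which has no Gaussian part. We may assume $\ell\le1$.

\smallskip\noindent\textbf{Step 1: Bounds on $\nu$.} Averaging $\psi_1$ over $B_{1/r}$ gives, for small $r$,
\begin{equation}\label{eq:nu}
\nu(B_r^c)+r^{-2}\int_{B_r}|z|^2\,d\nu\le C\ell(1/r)/r.
\end{equation}
Take $\xi=\sqrt K\,e/r$ with $|e|=1$ and $K>1$. By \eqref{eq:nu}, the jumps outside $B_r\setminus B_{r/K}$ contribute at most $C\ell(1/r)/r$ to $\psi_1(\xi)$, with $C$ independent of $K$. On the other hand, $\psi_1(\xi)\ge c\sqrt K\,\ell(1/r)/r$ for small $r$.

Fix $K$ large and then $r_0<1$ small, and put $r_k=r_0K^{-k}$ and $\ell_k=\ell(1/r_k)$. Since $1-\cos s\le|s|$, we obtain
\begin{equation}\label{eq:ann}
\int_{B_{r_k}\setminus B_{r_{k+1}}}|e\cdot z|\,d\nu\ge c\,\ell_k\qquad\text{for all }|e|=1.
\end{equation}
The sequence $\ell_k$ is nonincreasing, $\ell_{k+1}/\ell_k\to1$, and $\sum\ell_k=\infty$.

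\smallskip\noindent\textbf{Step 2: A recursive inequality.} Define $\Gamma_\rho$ as before, but with $\nu$ in place of $\mu$, and let
\[
\Phi_k=r_k+\sup_\eps\|G\Gamma_{r_k}(Du)\|_\infty .
\]
By \eqref{eq:tail}, $\Phi_k\downarrow0$. We claim that, for $k<j\le n$ and $V=\ell_k+\dots+\ell_{j-1}$,
\begin{equation}\label{eq:rec}
\Phi_n\le C_*\Phi_k\Big(\Phi_kV^{-2}+K^{j-n}(1+V^{-2})\Big).
\end{equation}

By \eqref{eq:ann} and the argument of Lemma \ref{lem:zonoid}, $e_i=\int\phi(z)z\,d\nu$ for some $\phi$ supported in $B_{r_k}\setminus B_{r_j}$ with $|\phi|\le C/V$. As in \eqref{eq:split}, write $\partial_{e_i}u=q+\bar q$. Then \eqref{eq:b1}, \eqref{eq:nu}, and \eqref{eq:green} give
\begin{equation}\label{eq:q}
|q|+G|\mA q|\le C\Phi_k/V,\qquad G\Gamma(q)\le C\Phi_k^2/V^2 .
\end{equation}
For $\bar q$ we use the identity $\delta_h\delta_zu=\delta_zw_h+h\cdot\delta_zDu$. By the Cauchy--Schwarz inequality and \eqref{eq:nu},
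\[
|\delta_h\bar q|^2\le CV^{-2}r_j^{-1}\big(\Gamma(w_h)+|h|^2\,\Gamma_{r_k}(Du)\big).
\]
Integrate over $h\in B_{r_n}$ with respect to $\nu$, and apply $G$. By \eqref{eq:b2} and \eqref{eq:nu},
\[
G\Gamma_{r_n}(\bar q)\le CV^{-2}r_j^{-1}(r_n\Phi_n+r_n\Phi_k)\le CV^{-2}K^{j-n}\Phi_k.
\]
Since also $r_n\le K^{j-n}\Phi_k$, this proves \eqref{eq:rec}.

\smallskip\noindent\textbf{Step 3: $\Phi_k\le\ell_k^8$ for infinitely many $k$.} Suppose instead that $\Phi_k>\ell_k^8$ for all $k\ge k_0$. Put $a_i=2^{-i}\Phi_{k_0}^{1/2}$. We construct increasing indices $k_i$ with $\Phi_{k_i}\le a_i^2$.

Given $k=k_i$, all terms from $\ell_k$ on are at most $a_i^{1/4}$. Let $j$ be the first index with $V\ge\sqrt{8C_*}\,a_i$. Then $V\le Ca_i^{1/4}$. Choose $n\le j+C(i+1)$ such that $C_*K^{j-n}(1+V^{-2})\le\frac18$. By \eqref{eq:rec}, $\Phi_n\le a_i^2/4$, and we set $k_{i+1}=n$. Then
\[
\sum_{k\ge k_0}\ell_k\le C\sum_{i\geq0}(i+1)a_i^{1/4}<\infty,
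\]
a contradiction.

\smallskip\noindent\textbf{Step 4: Power decay.} Start again from a large $k_0$ with $a_0:=\Phi_{k_0}\le\ell_{k_0}^8$. We may assume that $a_0\le K^{-2}$, that $3C_*a_0^{1/4}\le1$, and that $\ell_{k+1}\ge K^{-1/100}\ell_k$ for $k\ge k_0$. Define
\[
a_{i+1}=a_i^{3/2},\qquad k_{i+1}=k_i+1+\lceil\log_K(1/a_i)\rceil\le k_i+2\log_K(1/a_i).
\]
Suppose that $\Phi_{k_i}\le a_i\le\ell_{k_i}^8$. Then \eqref{eq:rec} with $j=k_i+1$ gives $\Phi_{k_{i+1}}\le3C_*a_i^{7/4}\le a_{i+1}$. Also $\ell_{k_{i+1}}\ge a_i^{1/8+1/50}\ge a_{i+1}^{1/8}$. So the two inequalities hold for all $i$. Since $k_{i+1}-k_0\le6\log_K(1/a_i)$, we conclude that $\Phi_k\le Cr_k^{1/6}$.

Finally, use the splitting of Step 2 with $j=k+1$. By \eqref{eq:nu}, $|D\bar q|\le C/r_k$. By \eqref{eq:q}, $|q|\le Cr_k^{1/6}/\ell_k\le Cr_k^{1/7}$. Hence
\[
|Du(t,x)-Du(t,y)|\le Cr_k^{1/7}+C|x-y|/r_k ,
\]
and it remains to take $r_k\asymp|x-y|^{7/8}$.
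\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:boot}]
Let $\beta=\gamma+\alpha-1\in(0,\gamma]$ and $N=\sup_t[D^2u(t)]_\beta$, which is finite for each $\eps$. Fix $(t,x)$ and $\rho\le1$. Put $b_0(s)=b(s,x)$, $\theta=\partial_{e_i}u$, and $g=Q_\rho D\theta$. Then
\[
(\partial_s-\mL-b_0\cdot D)g=Q_\rho D\big[(b-b_0)\cdot D\theta+\partial_{x_i}H\big].
\]
The drift $b$ is bounded in $C^\gamma$. By Lemma \ref{lem:Q}~(i), the right-hand side at a point $y$ is at most
\[
C\rho^{-1}\big[(1\wedge|y-x|^\gamma)N\rho^\beta+\rho^\gamma(1+\|D^2u\|_\infty)\big].
\]
Apply Duhamel's formula over a time $t\wedge K\rho^\alpha$, where $K\rho^\alpha\le1$. The initial term is controlled by Lemma \ref{lem:Q}~(iii), or by $u_0$ if $t\le K\rho^\alpha$. Using \eqref{eq:mom}, we get
\[
\rho^{-\beta}|g(t,x)|\le C\Big(K^{-\frac{1-\beta}\alpha}+K^{1+\frac\gamma2}\rho^{\alpha(1+\frac\gamma2)-1}\Big)N+CK(1+\|D^2u\|_\infty).
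\]
Choose $K$ large and then $\rho_0$ small, and use this for $\rho\le\rho_0$. For $\rho>\rho_0$, use $|g|\le C\|D^2u\|_\infty$. Lemma \ref{lem:Q}~(ii) gives $N\le\frac12N+C(1+\|D^2u\|_\infty)$. By interpolation, $N$ and $D^2u$ are bounded.

For $k\ge3$, if the derivatives of lower order are bounded, then $|\mA D^ku|\le C(1+|D^ku|)$. Gr\"onwall's inequality then bounds $D^ku$. Time derivatives are obtained from the equation.
\end{proof}

\section{Optimal Schauder regularity for critical diffusions with large data}\label{sec:critical}

In this section the only assumption on $\mL$ is the one in \cite[Theorem 6.1]{JLR}:

\smallskip
\begin{itemize}
\item[$\mathbf{(L_1)}$] $p_t$ has a smooth density, and $\|Dp_t\|_{L^1}\le c_0t^{-1}$ for $t\in(0,1]$.
\end{itemize}
\smallskip

It holds for all nondegenerate $1$-stable operators, and for $-|\partial_{x_1}|+\partial_{x_2}^2$ in $\R^2$. It is preserved when any L\'evy operator is added.

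\begin{thm}[Critical Schauder regularity]\label{thm:critical}
Assume $\mathbf{(L_1)}$ and $\mathbf{(H_\beta)}$, and let $u_0$ be bounded and Lipschitz.

\smallskip\noindent(i) There is a unique Lipschitz solution on an interval $[0,T_1]$, where $T_1>0$ depends on $u_0$ only through an upper bound on $\|Du_0\|_\infty$.

\smallskip\noindent(ii) Every Lipschitz solution on $[0,T]$ is a mild solution, that is,
\[
u(t)=P_tu_0+\int_0^tP_{t-s}H(s,\cdot,Du(s))\,ds,
\]
and it satisfies $[Du(t)]_\beta\le C(1+t^{-\beta})$. If $u_0\in C_b^{1+\beta}$, then $\sup_t[Du(t)]_\beta<\infty$.

\smallskip\noindent(iii) If moreover $\mathbf{(H_\infty)}$ holds and $u_0\in C_b^\infty$, then $u\in C_b^\infty([0,T]\times\R^d)$.
\end{thm}

\begin{rem}
(a) By (i), the solution continues as long as $\|Du(t)\|_\infty$ stays bounded. It is global when $|D_xH|\le C(1+|p|)$. As in the subcritical theory of \cite{JLR}, long-time existence is thus reduced to a Lipschitz bound. Neither the smallness conditions of \cite[Theorem 6.1]{JLR} nor its H\"older condition on $D_pH$ is needed.

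\smallskip\noindent(b) A mild solution in $C_b((0,T];C^1_b)$ is a viscosity solution, as one sees by mollifying in $x$ and using stability. So uniqueness also holds in that class.
\end{rem}

Until the proof of the theorem, we consider regularized solutions on a time interval of length at most $1$, with gradients bounded by $R$. Constants may depend on $R$. We let $\Lambda$ bound $|D_pH|$ and $|D^2_{pp}H|$, and write
\[
\omega_u(t,h)=\max_i\sup_{|x-y|\le h}|\partial_{e_i}u(t,x)-\partial_{e_i}u(t,y)|.
\]

\subsection{Hamiltonians independent of $x$}
Let $v$ be a regularized solution with $H=H(t,p)$. Along the characteristic from $(t,x)$, the process $M_s=Dv(t-s,X_s)$ is a bounded martingale, and the drift is $D_pH(t-s,M_s)$. For $s'<s$, let $X_s^{s'}$ be the position obtained by freezing $M$ from time $s'$ on:
\[
X^{s'}_s=X_{s'}+\int_{s'}^sD_pH(t-r,M_{s'})\,dr+L_s-L_{s'}.
\]
Given the past up to time $s'$, its law is a translate of $p_{s-s'}$. Moreover,
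\begin{equation}\label{eq:euler}
\E|X_s-X_s^{s'}|\le\Lambda(s-s')\big(m(s)-m(s')\big)^{1/2},\qquad m(s):=\E|M_s|^2,
\end{equation}
where $m$ is nondecreasing and at most $R^2$. This gives some regularity of the occupation measure of $X$. For $\rho\le t$, write $\langle f(X)\rangle=\frac2\rho\,\E\int_{\rho/2}^\rho f(s,X_s)\,ds$.

\begin{lem}\label{lem:occ}
If $f$ is bounded and continuous and $\kappa\in(0,1]$, then
\[
\big|\langle(f-\chi_{\kappa\rho}*f)(X)\rangle\big|\le C\kappa^{1/5}\|f\|_\infty .
\]
\end{lem}
\begin{proof}
Let $\|f\|_\infty=1$, $r\le\rho$, $\lambda\le\rho/2$, and $f_r=(\chi_{r/2}-\chi_r)*f$. Then $\|Df_r\|_\infty\le C/r$, and $\|P_\lambda f_r\|_\infty\le Cr/\lambda$ by $\mathbf{(L_1)}$. Comparing $X_s$ with $X_s^{s-\lambda}$, we get
\[
|\E f_r(s,X_s)|\le Cr/\lambda+C(\lambda/r)\big(m(s)-m(s-\lambda)\big)^{1/2}.
\]
The average of $m(s)-m(s-\lambda)$ over $s\in[\rho/2,\rho]$ is at most $2R^2\lambda/\rho$. With $\lambda=\frac12\rho(r/\rho)^{4/5}$, it follows that $|\langle f_r(X)\rangle|\le C(r/\rho)^{1/5}$. Sum over $r=2^{-j}\kappa\rho$, $j\ge0$.
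\end{proof}

\begin{lem}\label{lem:frozen}
There is $\gamma\in(0,1)$ such that, for all $t\in(0,1]$ and $h>0$,
\[
\omega_v(t,h)\le C(1\wedge h/t)^\gamma\,\omega_v(0,h+t).
\]
\end{lem}
\begin{proof}
Let $X$ and $Y$ be the characteristics from $(t,x)$ and $(t,y)$, driven by the same noise, with $|x-y|\le h$. Then $|X_s-Y_s|\le h+2\Lambda s$. The martingale property gives
\begin{equation}\label{eq:triv}
\omega_v(t,h)\le\omega_v(0,h+2\Lambda t)\le C\omega_v(0,h+t).
\end{equation}
We claim that there are $K>1$ and $c>0$ such that, whenever $Kh\le t$,
\begin{equation}\label{eq:decay}
\omega_v(t,h)\le(1-c)\,\Omega,\qquad\Omega:=\sup_{0\le s\le Kh}\omega_v(t-s,Kh).
\end{equation}
We take $K=J4^n$, where $J\geq1$ and $n\in\mathbb N$ are chosen below.

\smallskip\noindent\textbf{Step 1: Choice of scale.} Among $\rho=4h,\dots,4^nh$, there is one for which $m(\rho)-m(\rho/4)\le2R^2/n$ holds for both $X$ and $Y$. Let $f(s,\cdot)=\partial_{e_i}v(t-s,\cdot)$. Then
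\[
\partial_{e_i}v(t,x)-\partial_{e_i}v(t,y)=\langle f(X)\rangle-\langle f(Y)\rangle .
\]

\smallskip\noindent\textbf{Step 2: Removing the slowly varying part.} For $s\le\rho$ we have $|f(s,z)-f(s,z')|\le\Omega\big(1+\frac{|z-z'|}{J\rho}\big)$. Define
\[
f_2(s,z)=\frac\Omega2+\inf_{z'}\Big(f(s,z')+\Omega\frac{|z-z'|}{J\rho}\Big),\qquad f_1=f-f_2 .
\]
Then $|f_1|\le\Omega/2$, and $f_2$ is $\Omega/(J\rho)$-Lipschitz in $z$. Hence
\[
|\langle f_2(X)\rangle-\langle f_2(Y)\rangle|\le C\Omega/J.
\]

\smallskip\noindent\textbf{Step 3: Overlap.} By Lemma \ref{lem:occ}, replacing $f_1$ by $\bar f=\chi_{\kappa\rho}*f_1$ costs at most $C\kappa^{1/5}\Omega$. By \eqref{eq:euler} and Step 1, replacing $X_s,Y_s$ by $X_s^{\rho/4},Y_s^{\rho/4}$ then costs at most $C\kappa^{-1}n^{-1/2}\Omega$.

Fix $s\in[\rho/2,\rho]$ and condition on the past up to time $\rho/4$. The laws of $X_s^{\rho/4}$ and $Y_s^{\rho/4}$ are translates of $p_{s-\rho/4}$, and the translations differ by at most
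\[
h+2\Lambda\rho\le(1+8\Lambda)(s-\rho/4).
\]
By Lemma \ref{lem:overlap}, the two laws share a mass $c_1>0$ that depends only on $c_0$ and $\Lambda$. Since $|\bar f|\le\Omega/2$, the expectations of $\bar f$ differ by at most $(1-c_1)\Omega$. Altogether,
\[
\omega_v(t,h)\le\big(1-c_1+CJ^{-1}+C\kappa^{1/5}+C\kappa^{-1}n^{-1/2}\big)\,\Omega.
\]
Choosing $J$, $\kappa$, and then $n$ proves \eqref{eq:decay}.

\smallskip
Put $S(h)=\sup_{s\le h}\omega_v(t-s,h)$. By \eqref{eq:decay}, $S(h)\le(1-c)S(2Kh)$ whenever $2Kh\le t$. Iterating this and using \eqref{eq:triv} completes the proof.
\end{proof}

\subsection{Hamiltonians that are H\"older in $x$}
We treat both kinds of initial data at once. In Case (I), $u_0$ is Lipschitz and we set $t_*=t$. In Case (II), $u_0\in C_b^{1+\beta}$, we set $t_*=1$, and constants may depend on $[Du_0]_\beta$.

\begin{lem}\label{lem:apriori}
Assume $\mathbf{(L_1)}$ and $\mathbf{(H_\beta)}$. If $|Du|\le R$ on $[0,T]$ and $T\le1$, then $[Du(t)]_\beta\le Ct_*^{-\beta}$.
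\end{lem}
\begin{proof}
\textbf{Step 1: A small exponent.} Fix $(t,x)$, $\rho\le1$, and $\tau\le t$. Let $v$ solve the regularized equation on $[t-\tau,t]$ with Hamiltonian $H(\cdot,x,\cdot)$ and $v(t-\tau)=u(t-\tau)$. Then $|Dv|\le\|Du(t-\tau)\|_\infty$. The difference $u-v$ solves a linear equation with drift bounded by $\Lambda$, whose source at $y$ is bounded by $C(1\wedge|y-x|^\beta)$. By \eqref{eq:mom},
\begin{equation}\label{eq:freeze}
|u-v|(t,y)\le C\tau(\rho^\beta+\tau^{\beta/2})\qquad\text{for }|y-x|\le\rho.
\end{equation}
Lemmas \ref{lem:frozen} and \ref{lem:Q}~(i) now give
\[
|Q_\rho Du(t,x)|\le C(1\wedge\rho/\tau)^\gamma\,\omega_u(t-\tau,\rho+\tau)+C\tau\rho^{-1}(\rho^\beta+\tau^{\beta/2}).
\]
Take $\tau=t\wedge\rho^{4/(4+\beta)}$ and $\gamma'=\gamma\beta/5$. The second term is at most $C\rho^{\gamma'}$, and so is the first if $\tau<t$. If $\tau=t$, the first term is at most $C(1\wedge\rho/t)^\gamma$ in Case (I). In Case (II) it is at most $C(1\wedge\rho/t)^\gamma(\rho+t)^\beta\le C\rho^{\gamma'}$. By Lemma \ref{lem:Q}~(ii),
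\begin{equation}\label{eq:small}
\omega_u(t,h)\le C(h/t_*)^{\gamma'}.
\end{equation}

\smallskip\noindent\textbf{Step 2: An equation for $Q_\rho Du$.} Let $N=\sup_tt_*^\beta[Du(t)]_\beta$, which is finite for each $\eps$. We choose below $K$ large, then an integer $n$ large, and then $\kappa\le1/(2nK)$ small. We write $o(1)$ for quantities that tend to zero as $\kappa\to0$, with $K$ and $n$ fixed.

Fix $(t,x)$ and $\rho>0$, and let $g=Q_\rho Du$. If $\rho\ge\kappa t_*$, then $t_*^\beta\rho^{-\beta}|g|\le C\kappa^{-\beta}$. Assume from now on that $\rho<\kappa t_*$, and put
\[
S=nK\rho\le t_*/2,\qquad\Theta=2Nt_*^{-\beta}\rho^\beta .
\]
For $s\in[(t-S)_+,t]$ we have $\rho^\beta[Du(s)]_\beta\le\Theta$, and $\omega_u(s,\rho)=o(1)$ by \eqref{eq:small}. Now
\[
\mA g(s,y)=Q_\rho D\big[H(s,\cdot,Du)-b(s,y)\cdot Du\big](y).
\]
By Taylor's formula, the bracket oscillates by at most $C\rho^\beta+C\omega_u(s,\rho)^2$ on the ball of radius $\rho$ about $y$. Lemmas \ref{lem:Q}~(i) and \ref{lem:ito} give
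\begin{equation}\label{eq:g}
|g(t,x)-\E g(t-s,X_s)|\le CnK\rho^\beta+o(1)\Theta,\qquad 0\le s\le S\wedge t.
\end{equation}
If $S>t$, we are in Case (II). We then take $s=t$ and use $|g(0,\cdot)|\le C\rho^\beta$, which gives \eqref{eq:final} below.

\smallskip\noindent\textbf{Step 3: A window with almost constant drift.} Let $S\le t$, $h=\sqrt{St_*}$, and $f=\chi_h*Du$. Then $|\mA f|\le C/h$. By \eqref{eq:small}, the martingale $M_s$ that Lemma \ref{lem:ito} associates with $f$ satisfies
\[
|M_s-Du(t-s,X_s)|\le C(h/t_*)^{\gamma'}+CS/h=o(1),\qquad s\le S.
\]
In particular, $M$ is bounded on $[0,S]$. Split $[0,S]$ into $n$ intervals of length $K\rho$. On one of them, say $[s_0,s_1]$, we have $\E|M_{s_1}-M_{s_0}|^2\le C/n$.

By interpolation in $p$, $\mathbf{(H_\beta)}$ implies that $D_pH$ is $\beta/2$-H\"older in $x$. Together with \eqref{eq:mom}, this yields
\[
\E\big|b(t-s,X_s)-D_pH(t-s,x,M_{s_0})\big|\le Cn^{-1/2}+o(1),\qquad s\in[s_0,s_1].
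\]
Thus $X_{s_1}=Z+(L_{s_1}-L_{s_0})+Z'$, where $Z$ is determined by the past up to time $s_0$, and $\E|Z'|\le K\rho\,(Cn^{-1/2}+o(1))$. By Lemma \ref{lem:Q},
\[
\|P_{K\rho}\,g(t-s_1)\|_\infty\le CK^{\beta-1}\Theta,\qquad\|Dg(t-s_1)\|_\infty\le C\Theta/\rho.
\]
Inserting this in \eqref{eq:g} with $s=s_1$ gives
\begin{equation}\label{eq:final}
|g(t,x)|\le C\big(K^{\beta-1}+Kn^{-1/2}+o(1)\big)\Theta+CnK\rho^\beta .
\end{equation}
Multiply by $t_*^\beta\rho^{-\beta}$, and choose $K$, $n$, and $\kappa$ in this order. Lemma \ref{lem:Q}~(ii) gives $N\le\frac12N+C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:critical}]
$(i)$ Let $R\geq\|Du_0\|_\infty+1$, and cut off $H$ outside $B_{R+1}$. Consider a regularized solution on the largest interval $[0,T_\eps]\subset[0,T\wedge1]$ on which $|Du|\le R$. Lemma \ref{lem:apriori} gives $[Du(t)]_\beta\le Ct^{-\beta}$ there.

Use \eqref{eq:freeze} with $\tau=\rho=t$, and recall that $|Dv|\le\|Du_0\|_\infty$. For $|e|=1$ and $\lambda\in(0,1)$,
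\[
\partial_eu(t,x)\le\frac{\delta_{\lambda te}u(t,x)}{\lambda t}+C\lambda^\beta\le\|Du_0\|_\infty+C\lambda^{-1}t^{\beta/2}+C\lambda^\beta .
\]
Choose $\lambda$ and then $T_1\le T\wedge1$ so that the right side is at most $R-\frac12$ for $t\le T_1$. Since $\|Du(t)\|_\infty$ is continuous in $t$, we get $T_\eps\ge T_1$. Letting $\eps\to0$ gives a Lipschitz solution on $[0,T_1]$.

This solution inherits the bounds of Lemma \ref{lem:apriori}. The gradients converge locally uniformly for each $t>0$, so Duhamel's formula passes to the limit.

\smallskip\noindent$(ii)$ Take $R=\sup_t\|Du(t)\|_\infty+1$. For each $t_0$, uniqueness shows that $u$ agrees on $[t_0,(t_0+T_1)\wedge T]$ with the solution constructed in $(i)$ from $u(t_0)$. Taking $t_0=(t-T_1)_+$ gives the estimates. The semigroup property gives Duhamel's formula on $[0,T]$.

\smallskip\noindent$(iii)$ By Remark \ref{rem:lip}, the regularized gradients are uniformly bounded on $[0,T]$. Lemma \ref{lem:apriori}, applied on intervals of length at most $1$, bounds $[Du(t)]_\beta$. Now use Lemma \ref{lem:boot} with $\alpha=1$.
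\end{proof}

\section{Extensions and remarks}\label{sec:ext}

\subsection{Nonsmooth Hamiltonians}
The gradient remains continuous for Hamiltonians such as $|p_1|-|p_2|$, which occur in differential games.

\begin{thm}
Theorem \ref{thm:classical}~(i) holds for $H=H_0(t,x,p)+\Psi_1(p)-\Psi_2(p)$, where $H_0$ satisfies $\mathbf{(H)}$ and $\Psi_1,\Psi_2\colon\R^d\to\R$ are convex.
\end{thm}
\begin{proof}
After a modification for large $|p|$ and mollification, the $\Psi_i$ are smooth, convex, and uniformly Lipschitz. Let $\Psi=\Psi_1+\Psi_2$, and define the nonnegative quantities
\[
E_z=\delta_z[\Psi(Du)]-D\Psi(Du)\cdot\delta_zDu,\qquad E^k=D^2\Psi(Du)[\partial_{\sigma_k}Du,\partial_{\sigma_k}Du].
\]
Then
\[
\mA[\Psi(Du)]=D\Psi(Du)\cdot D_xH-\int E_z\,d\mu(z)-\tfrac12\sum_kE^k .
\]
Hence $G\big(\int E_z\,d\mu+\sum_kE^k\big)\le C$. In the proof of Lemma \ref{lem:bern}, the bound on $|\mA w_z|$ acquires the extra term $E_z$, and \eqref{eq:theta} acquires $E^k+E^l$. So \eqref{eq:b3} still holds, and this is the only estimate used to prove (i).
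\end{proof}

\subsection{Burgers systems and conservation laws}
The proof of Lemma \ref{lem:frozen} does not use that $Dv$ is a gradient. Under $\mathbf{(L_1)}$, it gives the same H\"older estimate for bounded smooth solutions $w\colon[0,1]\times\R^d\to\R^n$ of
\[
\partial_tw=\mL w+(a(t,w)\cdot D)w,
\]
with $a$ bounded and Lipschitz in $w$. This covers multidimensional Burgers systems and scalar conservation laws.

\subsection{No universal modulus of continuity}
The modulus in Theorem \ref{thm:classical} depends on $\mL$, and it can be arbitrarily bad.

\begin{example}\label{ex:sharp}
Fix a modulus of continuity $\varpi$. Let $d=1$, $A=0$, and $H=p^2$. Let $\mu$ put mass $1/z_k$ at $\pm z_k$, where $z_1=\frac12$, $z_{k+1}\le z_k^3$, and $z_k/z_{k+1}\in\mathbb N$. Then $F=\{0\}$. Moreover, $\psi(2\pi/z_k)\to0$, so $p_t$ has no density.

The data $u_0^k=z_k^2\cos(2\pi x/z_k)$ are bounded in $W^{2,\infty}$. The solution $u^k$ is $z_k$-periodic, so the jumps $z_1,\dots,z_k$ do not act on it. As $z_{k+1}\to0$, it converges to the solution of $u_t=u_x^2$. By the Hopf--Lax formula, this limit has a kink at $(t,x)=(1,z_k/2)$. Choosing the $z_k$ inductively, we can therefore arrange that
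\[
\sup_{x\ne y}\frac{|u^k_x(1,x)-u^k_x(1,y)|}{\varpi(|x-y|)}\ge k\qquad\text{for all }k.
\]
\end{example}

This example does not decide whether $F=\{0\}$ alone propagates $C^\infty$ regularity for all smooth $H$. We leave that question open.

\appendix
\section{Some technical results}\label{sec:app}

\begin{lem}\label{lem:Q}
Let $f$ be bounded and uniformly continuous, and let $\beta\in(0,1)$.

\smallskip\noindent(i) $|Q_\rho f(x)|+\rho|DQ_\rho f(x)|\le C\osc_{x+B_\rho}f$.

\smallskip\noindent(ii) $[f]_\beta\le C\sup_{\rho>0}\rho^{-\beta}\|Q_\rho f\|_\infty$.

\smallskip\noindent(iii) If $\|Dp_s\|_{L^1}\le c_0s^{-1/\alpha}$, then $\|P_sQ_\rho f\|_\infty\le C\rho\,s^{-(1-\beta)/\alpha}[f]_\beta$.
\end{lem}
\begin{proof}
Part (i) holds because the derivatives of $\chi$ have integral zero.

For (ii), let $f^\rho=\chi_\rho*\chi_\rho*f$ and $\tilde\chi(y)=y\chi(y)$. Then $\partial_\rho f^\rho=-2\rho^{-1}\tilde\chi_\rho*Q_\rho f$, with the vector indices contracted. Hence
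\[
\|f-f^\rho\|_\infty\le C\int_0^\rho\|Q_rf\|_\infty\frac{dr}r,\qquad\|Df^\rho\|_\infty\le\rho^{-1}\|Q_\rho f\|_\infty.
\]
Use these with $\rho=|x-y|$ to estimate $f(x)-f(y)$.

For (iii), write $f=(f-\chi_r*f)+\chi_r*f$. This gives $\|DP_sf\|_\infty\le C(s^{-1/\alpha}r^\beta+r^{\beta-1})[f]_\beta$. Take $r=s^{1/\alpha}$.
\end{proof}

The next lemma says that the heat kernel overlaps with its translates at any finite speed. It is a consequence of the analyticity hidden in $\mathbf{(L_1)}$.

\begin{lem}\label{lem:overlap}
Assume $\mathbf{(L_1)}$, and let $B>0$. There is $c_1=c_1(c_0,B)>0$ such that
\[
\int_{\R^d}p_s(y)\wedge p_s(y+h)\,dy\ge c_1\qquad\text{for }s\in(0,1],\ |h|\le Bs.
\]
\end{lem}
\begin{proof}
After a rotation, $h=s\vartheta e_1$ with $\vartheta\in[0,B]$. Let $f(y)=s^dp_s(sy)$. Since $\partial_{e_1}^mp_s=(\partial_{e_1}p_{s/m})^{*m}$, we have
\[
\|\partial_{e_1}^mf\|_{L^1}\le(c_0m)^m\le(3c_0)^mm!.
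\]
Put $\lambda=1/(6c_0)$. For a smooth $g\ge0$ on $[0,B+1]$, define
\[
I(g)=\int_0^1g,\qquad N(g)=\sum_{m\ge0}\frac{\lambda^m}{m!}\int_0^{B+1}|g^{(m)}|.
\]
Consider the slices $g=f(j+\cdot,y')$, where $j\in\mathbb Z$ and $y'\in\R^{d-1}$. Summed over $j$ and integrated in $y'$, $I(g)$ gives $1$, and $N(g)$ gives at most $2(B+2)$. So the slices with $N(g)\le4(B+2)I(g)$ carry at least half of the mass.

The set $\{g\ge0:\ I(g)=1,\ N(g)\le4(B+2)\}$ is compact in $C([0,B+1])$. Its elements are real analytic and not identically zero, so each has finitely many zeros. Hence $\int_0^1g(y)\wedge g(y+\vartheta)\,dy$ is positive and continuous in $(g,\vartheta)$, and it has a positive minimum $c$. Summing over the slices selected above proves the lemma with $c_1=c/2$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ADV} N. Alibaud, J. Droniou, and J. Vovelle. Occurrence and non-appearance of shocks in fractal Burgers equations. \emph{J. Hyperbolic Differ. Equ.} 4 (2007).
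\bibitem{BI} G. Barles and C. Imbert. Second-order elliptic integro-differential equations: viscosity solutions' theory revisited. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 25 (2008).
\bibitem{BLT} G. Barles, O. Ley, and E. Topp. Lipschitz regularity for integro-differential equations with coercive Hamiltonians and application to large time behavior. \emph{Nonlinearity} 30 (2017).
\bibitem{BC} I. H. Biswas and I. Chowdhury. On the differentiability of the solutions of non-local Isaacs equations involving $\frac12$-Laplacian. arXiv:1412.4756.
\bibitem{CDV} X. Cabr\'e, S. Dipierro, and E. Valdinoci. The Bernstein technique for integro-differential equations. \emph{Arch. Ration. Mech. Anal.} 243 (2022).
\bibitem{CS} L. Caffarelli and L. Silvestre. The Evans--Krylov theorem for nonlocal fully nonlinear equations. \emph{Ann. of Math.} 174 (2011).
\bibitem{CMP} P.-\'E. Chaudru de Raynal, S. Menozzi, and E. Priola. Schauder estimates for drifted fractional operators in the supercritical case. \emph{J. Funct. Anal.} 278 (2020).
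\bibitem{CLLT} A. Ciomaga, T. M. L\^e, O. Ley, and E. Topp. Improved regularity for nonlocal Hamilton--Jacobi equations with superlinear Hamiltonians. arXiv:2609.16918.
\bibitem{CV} P. Constantin and V. Vicol. Nonlinear maximum principles for dissipative linear nonlocal operators and applications. \emph{Geom. Funct. Anal.} 22 (2012).
\bibitem{DKSV} M. Dabkowski, A. Kiselev, L. Silvestre, and V. Vicol. Global well-posedness of slightly supercritical active scalar equations. \emph{Anal. PDE} 7 (2014).
\bibitem{DF} A. Debussche and N. Fournier. Existence of densities for stable-like driven SDE's with H\"older continuous coefficients. \emph{J. Funct. Anal.} 264 (2013).
\bibitem{EJ} O. Ersland and E. R. Jakobsen. On fractional and nonlocal parabolic mean field games in the whole space. \emph{J. Differential Equations} 301 (2021).
\bibitem{Ev} L. C. Evans. Adjoint and compensated compactness methods for Hamilton--Jacobi PDE. \emph{Arch. Ration. Mech. Anal.} 197 (2010).
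\bibitem{FP} N. Fournier and J. Printems. Absolute continuity for some one-dimensional processes. \emph{Bernoulli} 16 (2010).
\bibitem{Im} C. Imbert. A non-local regularization of first order Hamilton--Jacobi equations. \emph{J. Differential Equations} 211 (2005).
\bibitem{IK} T. Iwabuchi and T. Kawakami. Existence of mild solutions for a Hamilton--Jacobi equation with critical fractional viscosity in the Besov spaces. \emph{J. Math. Pures Appl.} 107 (2017).
\bibitem{JK} E. R. Jakobsen and K. H. Karlsen. Continuous dependence estimates for viscosity solutions of integro-PDEs. \emph{J. Differential Equations} 212 (2005).
\bibitem{JLR} E. R. Jakobsen, R. \O. Lien, and A. Rutkowski. A Schauder regularity theory for nonlocal and mixed local-nonlocal viscous Hamilton--Jacobi equations. arXiv:2512.07999.
\bibitem{KNS} A. Kiselev, F. Nazarov, and R. Shterenberg. Blow up and regularity for fractal Burgers equation. \emph{Dyn. Partial Differ. Equ.} 5 (2008).
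\bibitem{LM} D. Lamberton and M. Mikou. The smooth-fit property in an exponential L\'evy model. \emph{J. Appl. Probab.} 49 (2012).
\bibitem{LZ} Y. Li and G. Zhao. On the Schauder estimates for non-local equations with drift: the supercritical case. arXiv:2608.09051.
\bibitem{RTW} X. Ros-Oton, C. Torres-Latorre, and M. Weidner. Semiconvexity estimates for nonlinear integro-differential equations. arXiv:2306.16751.
\bibitem{Sato} K. Sato. \emph{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press, 1999.
\bibitem{SSW} R. L. Schilling, P. Sztonyk, and J. Wang. Coupling property and gradient estimates of L\'evy processes via the symbol. \emph{Bernoulli} 18 (2012).
\bibitem{SS} R. W. Schwab and L. Silvestre. Regularity for parabolic integro-differential equations with very irregular kernels. \emph{Anal. PDE} 9 (2016).
\bibitem{Si} L. Silvestre. On the differentiability of the solution to the Hamilton--Jacobi equation with critical fractional diffusion. \emph{Adv. Math.} 226 (2011).
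\end{thebibliography}

\end{document}
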